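# Regularity of minimizing fractional harmonic maps on the line by comparison with constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Millot, Sire and Yu proved that, for $0<s<1/2$, a minimizing $s$-harmonic map from an interval into a compact manifold is Hölder continuous outside a locally finite set, and everywhere if the target is a sphere. We give a short elementary proof of both statements. It consists of replacing the map by a constant on an interval and integrating the resulting inequality over all intervals.

## 1. Introduction

Fix $s\in(0,1/2)$, a bounded open interval $\omega$, and a compact $C^2$ submanifold $\mathcal N\subset\mathbb R^d$ without boundary. All intervals $I,J$ are bounded and open. We write $I(c,r)$ for the interval with centre $c$ and length $r$, and $\lambda I(c,r)=I(c,\lambda r)$. Put $K(h)=s(1-2s)|h|^{-1-2s}$ and

$$
Q_I(v)=\frac12\iint_{I\times I}|v(x)-v(y)|^2K(x-y)\,dx\,dy,
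$$

$$
E_I(v)=Q_I(v)+\iint_{I\times I^c}|v(x)-v(y)|^2K(x-y)\,dx\,dy .
$$

Up to a constant factor, $E_I$ is the energy $\mathcal E_s(\cdot,I)$ of [MSY]. A measurable map $u:\mathbb R\to\mathcal N$ with $E_\omega(u)<\infty$ is a *minimizing $s$-harmonic map in $\omega$* if $E_\omega(u)\le E_\omega(v)$ for every measurable $v:\mathbb R\to\mathcal N$ with $\operatorname{spt}(v-u)\subset\omega$.

**Theorem.** *There are $\alpha\in(0,1)$ and $C$, depending only on $s$ and $\mathcal N$, such that every minimizing $s$-harmonic map $u$ in $\omega$ has the following properties.*

*(i) There is a locally finite set $S\subset\omega$ such that $u\in C^{0,\alpha}_{\rm loc}(\omega\setminus S)$. Moreover, $\#(S\cap J)\le C$ whenever $8J\Subset\omega$.*

*(ii) If $\mathcal N=\mathbb S^{d-1}$ with $d\ge2$, then $u\in C^{0,\alpha}_{\rm loc}(\omega)$.*

### Previous results

Apart from the uniform bound on $\#(S\cap J)$, these are Theorems 1.1 and 1.2 of Millot, Sire and Yu [MSY]. Their proof uses the Caffarelli–Silvestre extension to pass to a degenerate free boundary problem in the half-plane. They prove $\varepsilon$-regularity through an extension lemma, a hybrid inequality, a blow-up argument and the Fabes–Kenig–Serapioni Hölder estimate. They then prove compactness of minimizers and classify tangent maps with a monotonicity formula. For spheres, they exclude jumps by computing first and second variations.

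To my knowledge, this is the only previous proof of the full statement. The closest later results are the following.

- Millot, Pegon and Schikorra [MPS] prove partial smoothness of stationary maps into spheres in all dimensions, using the extension and a fractional div-curl lemma. They rely on [MSY] to exclude jumps of minimizers. The refinements in [BC, HXZ] also use the extension.
- Kim, Nowak and Sire [KNS] prove small-energy regularity for sphere targets without the extension. They assume that the scaled energy is small at all centres and scales in a ball.
- Vincent [V] proves partial regularity of $W^{s,p}$-minimizers by blow-up, without a monotonicity formula, under a topological restriction on the target.

### What is new

The contribution is the proof. It uses no extension, Euler–Lagrange equation, linear regularity theory, Sobolev embedding, blow-up or tangent map. Beyond calculus, it needs only Campanato's characterization of Hölder functions, which [MSY] also uses. The bound on $\#(S\cap J)$ is a by-product.

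The idea is as follows. Let $D(I)\ge0$ be the average scaled cost of replacing $u$ on $I$ by one of the values it takes on $I$.

1. When $D$ is integrated over all intervals, the scales telescope and the total is bounded (Proposition 4).
2. Where $u$ oscillates little, $D(I)$ controls the variance of $u$ on $I$, because the projected mean of $u$ is a cheaper constant (Lemma 2). This gives (i).
3. For spheres, $D(I)$ always controls the square of the variance (Lemma 6). This gives (ii).

Some ingredients are borrowed. Gluing without a transition layer, possible because $s<1/2$, is used in [MSY, Theorem 4.1]. Translation invariance is exploited in a different way by Cinti, Serra and Valdinoci [CSV] to get universal estimates for nonlocal minimal surfaces. Lemma 5 ends with Widman's hole-filling argument [W]. Summing over coordinate directions in Lemma 6 is in the spirit of Schoen and Uhlenbeck [SU].

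## 2. Comparison with constants

From now on $u$ is a minimizer, and $C$ denotes constants depending only on $s$ and $\mathcal N$. Let $u_I$ be the mean of $u$ on $I$. Define the variance, and the variance with tails, by

$$
V(I)=\frac1{|I|}\int_I|u-u_I|^2=\frac1{2|I|^2}\iint_{I\times I}|u(x)-u(y)|^2\,dx\,dy,
\qquad T(I)=\sum_{j\ge0}2^{-sj}V(2^jI).
$$

Both are at most $C$, and

$$
T(I)=V(I)+2^{-s}T(2I). \tag{1}
$$

If $I\subset I'$, then $\lambda I\subset\lambda I'$ for all $\lambda\ge1$. Hence

$$
V(I)\le2V(I')\quad\text{and}\quad T(I)\le 2T(I')\qquad\text{if } I\subset I',\ |I'|\le2|I|. \tag{2}
$$

The kernel is normalized so that

$$
\iint_{I\times I^c}K(x-y)\,dx\,dy=|I|^{1-2s}. \tag{3}
$$

Let $I\Subset\omega$, and let $v:\mathbb R\to\mathcal N$ equal $u$ outside $I$, with $Q_I(v)<\infty$. By (3), $v$ has finite energy. Minimality gives $E_I(v)-E_I(u)=E_\omega(v)-E_\omega(u)\ge0$. Taking $v$ constant on $I$, we obtain

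$$
e(I)\le F_I(p)\qquad\text{for all } p\in\mathcal N,\ I\Subset\omega, \tag{4}
$$

where

$$
e(I)=|I|^{2s-1}E_I(u),\qquad F_I(p)=\int_{\mathbb R}|p-u(y)|^2\mu_I(y)\,dy,\qquad
\mu_I(y)=|I|^{2s-1}\mathbf 1_{I^c}(y)\int_IK(z-y)\,dz .
$$

By (3), $\mu_I$ is a probability density. Set

$$
G(I)=\frac1{|I|}\int_IF_I(u(x))\,dx=F_I(u_I)+V(I),\qquad D(I)=G(I)-e(I).
$$

By (4), $D(I)\ge0$ for $I\Subset\omega$. The quantities $V,T,e,G,D$ are invariant under translating and rescaling the independent variable.

We give the set of intervals $I=(a,b)=I(c,r)$ the measure $da\,db/(b-a)^2=dc\,dr/r^2$. The family $\{I: J\subset I\subset2J\}$ has finite positive measure, independent of $J$. We write $\langle\,\cdot\,\rangle_J$ for the average over this family.

**Lemma 1.** *We have $\langle G\rangle_J\le CT(J)$. If $2J\Subset\omega$, then also $e(J)\le CT(J)$.*

*Proof.* Assume $J=I(0,1)$. For $J\subset I=(a,b)\subset2J$,

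$$
G(I)\le2\int_{2J}|u-u_J|^2+2F_I(u_J).
$$

We have $\mu_I(y)\le C(|y-a|^{-2s}+|y-b|^{-2s})$, and $\mu_I(y)\le C|y|^{-1-2s}$ for $|y|\ge2$. Since $2s<1$, averaging in $a$ and $b$ gives

$$
\langle G\rangle_J\le C\int_{\mathbb R}\frac{|u(y)-u_J|^2}{(1+|y|)^{1+2s}}\,dy
\le C\sum_{k\ge0}2^{-2sk}\Big(V(2^kJ)+|u_{2^kJ}-u_J|^2\Big).
$$

Since $|u_{2^jJ}-u_{2^{j-1}J}|^2\le2V(2^jJ)$, the bracket is at most $(2k+1)\sum_{j=0}^kV(2^jJ)$. The first claim follows because $\sum_{k\ge j}(2k+1)2^{-2sk}\le C2^{-sj}$. For the second, average the inequalities $e(J)\le2e(I)\le2G(I)$. ∎

The next lemma is the only place where the smoothness of $\mathcal N$ is used.

**Lemma 2.** *If $I\Subset\omega$, then $V(I)\le D(I)+CV(I)\sqrt{G(I)}$.*

*Proof.* We omit the argument $I$. Let $p$ be a point of $\mathcal N$ nearest to $u_I$, and let $\nu=u_I-p$. Then $|\nu|^2\le V\le G$, and $\nu$ is normal to $\mathcal N$ at $p$. As $\mathcal N$ is compact and $C^2$,

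$$
\nu\cdot(q-p)\le C|\nu|\,|q-p|^2\qquad\text{for all }q\in\mathcal N.
$$

Averaging over $q=u(x)$, $x\in I$, gives $|\nu|^2\le C|\nu|(V+|\nu|^2)\le 2C|\nu|V$. Thus $|\nu|\le CV$. By (4) and Cauchy–Schwarz,

$$
e\le F_I(p)\le F_I(u_I)+2|\nu|\sqrt{F_I(u_I)}+|\nu|^2\le G-V+3|\nu|\sqrt G .
$$

Since $D=G-e$, this is the claim. ∎

## 3. Sliding the interval

Integrating $e(I)$ and $G(I)$ over the translates of a unit interval will produce the following two kernels, defined for $h>0$:

$$
A(h)=\frac{1+\min(h,1)}2\,K(h),\qquad B(h)=\int_{(h-1)_+}^h\kappa(t)\,dt,\qquad\text{where }\ \kappa(t)=\int_t^{t+1}K .
$$

Put $W=A-B$ and $\Psi(R)=\int_0^RhW(h)\,dh$.

**Lemma 3.** *We have $A+B\le CK$, and $0<\Psi(R)\le CR^2K(R)$ for all $R>0$. Moreover, $\Psi(R)\ge R^2/C$ for $R\le1$.*

*Proof.* By (3), $B\le\int_0^\infty\kappa=1/2$. Also $B(h)\le K(h-1)$ for $h>1$. This gives both upper bounds.

Next, $hA(h)=K(h)\int_{(h-1)_+}^h(t+\frac12)\,dt$. By Fubini's theorem,

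$$
\Psi(R)=\int_0^R\int_t^{\min(t+1,R)}\Big[\big(t+\tfrac12\big)K(h)-h\,\kappa(t)\Big]\,dh\,dt .
$$

The inner integral vanishes for $t<R-1$. Hence $\Psi(R)=O(R^{-2s})\to0$ as $R\to\infty$.

On $(0,1]$, $A$ decreases strictly from $+\infty$ and $B$ increases. For $h\ge1$, strict convexity of $K$ gives

$$
B(h)=\int_0^1\!\!\int_0^1K(h-t+\tau)\,dt\,d\tau>K(h)=A(h).
$$

So $W$ changes sign exactly once, from positive to negative. Thus $\Psi$ first increases from $0$ and then decreases strictly to $0$, which shows that $\Psi>0$. Finally, $\Psi(R)/R^2\to\infty$ as $R\to0$, which gives the last bound. ∎

**Proposition 4.** *Let $8J\Subset\omega$. Then:*

*(a) $\sum_iV(I_i)\le CT(J)$ for any disjoint intervals $I_i\subset J$ of equal length;*

*(b) $\sum_{k\ge1}\langle D\rangle_{2^{-k}J}\le CT(J)$.*

*Proof.* Assume $J=I(0,1)$. Write $\rho=|u(x)-u(y)|^2$ and $h=|x-y|$. By Lemma 1 and (1),

$$
\Lambda:=\iint_{4J\times\mathbb R}\rho\,K(h)\,dx\,dy\le2E_{4J}(u)\le CT(J).
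$$

For $I=I(c,r)\Subset\omega$, the definition of $D$ reads

$$
D(I)=r^{2s-1}\iint_{\mathbb R^2}\rho\,(B_I-A_I)\,dx\,dy, \tag{5}
$$

where

$$
A_I=\mathbf 1_I(x)\,\frac{1+\mathbf 1_{I^c}(y)}2\,K(h),\qquad
B_I=\mathbf 1_I(x)\,\mathbf 1_{I^c}(y)\,\frac1r\int_IK(z-y)\,dz .
$$

*Integration over centres.* Fix $x\neq y$ and $r$. The centres $c$ with $x\in I$ form a set of measure $r$. Those for which also $y\notin I$ are parametrized by $t=\operatorname{dist}(y,I)\in((h-r)_+,h)$. They form a set of measure $\min(h,r)$, on which $B_I=r^{-1}\int_t^{t+r}K$. Therefore

$$
\int_{\mathbb R} A_I\,dc=r^{-2s}A(h/r),\qquad\int_{\mathbb R} B_I\,dc=r^{-2s}B(h/r).
$$

By Lemma 3, both integrals are at most $CrK(h)$. This bound also justifies the uses of Fubini's theorem below.

Choose a $2$-Lipschitz function $\eta$ with $\mathbf 1_J\le\eta\le\mathbf 1_{2J}$. If $r\le1$ and $x\in I(c,r)$, then $|\eta(c)-\eta(x)|\le r\mathbf 1_{4J}(x)$. Multiply (5) by $\eta(c)/r^2$, integrate in $c$, and replace $\eta(c)$ by $\eta(x)$ on the right. The error is at most $r^{2s-3}\cdot r\cdot Cr\Lambda$, so

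$$
\int\eta(c)D(I(c,r))\,\frac{dc}{r^2}=-\iint\eta(x)\,\rho\,\frac{W(h/r)}{r^3}\,dx\,dy+O(r^{2s-1}\Lambda). \tag{6}
$$

*Integration over lengths.* Define

$$
M(r)=\iint\eta(x)\,\rho\,\frac{\Psi(h/r)}{h^2}\,dx\,dy .
$$

Lemma 3 gives $M(1)\le C\Lambda$. We have $\partial_r\big(h^{-2}\Psi(h/r)\big)=-r^{-3}W(h/r)$, and $r^{2s-1}$ is integrable at $0$. Integrating (6) therefore yields

$$
M(\ell)+\int_\ell^1\!\!\int\eta(c)D(I(c,r))\,\frac{dc\,dr}{r^2}\le M(1)+C\Lambda\le CT(J)\qquad(0<\ell\le1). \tag{7}
$$

Here $M\ge0$ by Lemma 3. Also $D(I(c,r))\ge0$ wherever $\eta(c)>0$, since then $I(c,r)\subset4J$.

If the intervals in (a) have length $\ell$, the lower bound on $\Psi$ gives

$$
\sum_iV(I_i)=\frac1{2\ell^2}\sum_i\iint_{I_i\times I_i}\rho\,dx\,dy\le CM(\ell),
$$

which proves (a). For (b), let $\ell\to0$ in (7). The families $\{I:2^{-k}J\subset I\subset2^{1-k}J\}$, $k\ge1$, consist of subintervals of $J$, have equal measure, and overlap only in null sets. This proves (b). ∎

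## 4. Proof of part (i)

Given $J$, write $J_k=2^{-k}J$, $V_k=V(J_k)$ and $T_k=T(J_k)$. By (1),

$$
T_k=V_k+2^{-s}T_{k-1}. \tag{8}
$$

**Lemma 5.** *There are $\varepsilon>0$ and $\alpha\in(0,1)$, depending only on $s$ and $\mathcal N$, with the following property. If $8J\Subset\omega$ and $T(J)\le\varepsilon$, then $V(\lambda J)\le C\lambda^{2\alpha}$ for all $\lambda\in(0,1]$.*

*Proof.* Proposition 4(a), applied to the single interval $J_k$, gives $V_k\le C\varepsilon$. By (8), $T_k\le C\varepsilon$ for all $k\ge0$.

For $J_k\subset I\subset J_{k-1}$, (2) gives $V_k\le2V(I)\le4V_{k-1}\le CT_k$. Average Lemma 2 over these intervals. By Cauchy–Schwarz and Lemma 1,

$$
V_k\le2\langle D\rangle_{J_k}+CT_k\langle G\rangle_{J_k}^{1/2}\le2\langle D\rangle_{J_k}+C\sqrt\varepsilon\,T_k .
$$

Let $0\le n<m$ and sum over $n<k\le m$. Using (8), and Proposition 4(b) for $J_n$, we get

$$
(1-2^{-s})\sum_{k=n+1}^mT_k\le T_n+\sum_{k=n+1}^mV_k\le CT_n+C\sqrt\varepsilon\sum_{k=n+1}^mT_k .
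$$

Fix $\varepsilon$ so small that the last term can be absorbed, and let $m\to\infty$. For some $C_1\ge2$,

$$
\Sigma_n:=\sum_{k\ge n}T_k\le C_1T_n=C_1(\Sigma_n-\Sigma_{n+1}).
$$

Thus $\Sigma_{n+1}\le4^{-\alpha}\Sigma_n$, where $4^{-\alpha}=1-1/C_1$. It follows that $V_n\le C4^{-\alpha n}$, and (2) covers the intermediate values of $\lambda$. ∎

We use Campanato's criterion [C] in the following form. If $V(I(y,t))\le Ht^{2\alpha}$ for all $y$ in an interval $U$ and all $t\le t_0$, with fixed $H,t_0>0$, then $u$ agrees almost everywhere in $U$ with a $C^{0,\alpha}$ function.

Define

$$
S=\{x\in\omega:\ T(I(x,r))>\varepsilon/2\ \text{ for all sufficiently small } r\}.
$$

*Regularity outside $S$.* If $x\in\omega\setminus S$, there is $J=I(x,r)$ with $8J\Subset\omega$ and $T(J)\le\varepsilon/2$. For every $y\in\frac12J$ we have $I(y,r/2)\subset J$, so $T(I(y,r/2))\le\varepsilon$ by (2). Lemma 5 gives $V(I(y,t))\le C(t/r)^{2\alpha}$ for $t\le r/2$. Hence $u\in C^{0,\alpha}(\frac12J)$.

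*Counting the points of $S$.* Let $8J\Subset\omega$, and let $x_1,\dots,x_m\in S\cap J$ be distinct. Choose $t_0>0$ such that the intervals $I(x_i,t_0)$ are disjoint and contained in $J$. For small $r$,

$$
\frac{m\varepsilon}2\le\sum_{i=1}^mT(I(x_i,r))=\sum_{j\ge0}2^{-sj}\sum_{i=1}^mV(I(x_i,2^jr))\le CT(J)+Cm\Big(\frac r{t_0}\Big)^s .
$$

Here we used Proposition 4(a) when $2^jr\le t_0$, and $V\le C$ otherwise. Letting $r\to0$ gives $m\le CT(J)/\varepsilon\le C$. This proves (i). ∎

## 5. Proof of part (ii)

**Lemma 6.** *Let $\mathcal N=\mathbb S^{d-1}$ with $d\ge2$. Then $V(I)^2\le CD(I)$ for every $I\Subset\omega$.*

*Proof.* Assume $|I|=1$. Let $f(x)=2\int_{I^c}u(y)K(x-y)\,dy$, which is integrable on $I$ by (3). If we replace $u$ on $I$ by a map $\varphi:I\to\mathbb S^{d-1}$, the energy $E_I$ becomes $Q_I(\varphi)+2-\int_If\cdot\varphi$. Minimality therefore gives

$$
\int_If\cdot\varphi-Q_I(\varphi)\le\delta,\qquad\text{where }\ \delta:=\int_If\cdot u-Q_I(u)=2-e(I). \tag{9}
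$$

Constant maps $\varphi$ give $|\int_If|\le\delta$. In particular $\delta\ge0$. Since $G(I)=2-u_I\cdot\int_If$ and $V(I)=1-|u_I|^2$,

$$
D(I)=\delta-u_I\cdot\int_If\ \ge\ \delta\,(1-|u_I|)\ \ge\ \tfrac12\,\delta\,V(I).
$$

It remains to show that $V(I)\le C\delta$. Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis, put $\mathbf e_{d+1}=\mathbf e_1$, and let $u_i=u\cdot\mathbf e_i$. Since $d\ge2$, the maps

$$
\varphi_i^\pm=\tfrac12u_i\,\mathbf e_i\pm\sqrt{1-\tfrac14u_i^2}\ \mathbf e_{i+1}\qquad(i=1,\dots,d)
$$

take values in the sphere. On $[-1,1]$, the curve $t\mapsto(t/2,\sqrt{1-t^2/4})$ has squared speed $1/(4-t^2)\le1/3$. Hence $Q_I(\varphi_i^\pm)\le\frac13Q_I(u_i)$. Insert $\varphi_i^\pm$ in (9), average over the two signs, and sum over $i$:

$$
d\,\delta\ \ge\ \frac12\int_If\cdot u-\frac13Q_I(u)\ =\ \frac\delta2+\frac16Q_I(u)\ \ge\ \frac{K(1)}6\,V(I).
$$

This proves the lemma. ∎

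Now let $x\in\omega$, and choose $J$ centred at $x$ with $8J\Subset\omega$. By (2), Lemma 6 and Proposition 4(b),

$$
\sum_{k\ge1}V_k^2\le C\sum_{k\ge1}\langle D\rangle_{J_k}<\infty .
$$

So $V_k\to0$, and then $T_k\to0$ by (8). Thus $x\notin S$. Hence $S$ is empty, and (ii) follows from Section 4. ∎
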